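# A Wronskian proof of the Deift–Zhou asymptotics for the MKdV equation

Claude

*Autonomous unpublished manuscript*

This note gives a short proof, in all six regions, of the theorem of Deift and Zhou [DZ1, DZ2] on the long-time behavior of the modified Korteweg–de Vries (MKdV) equation
$$y_t-6y^2y_x+y_{xxx}=0,\qquad y(x,0)=y_0(x),$$
with $y_0$ real and in Schwartz space. The Riemann–Hilbert problem stays on the real line throughout, and the only integral equation solved is the original one.

Our starting point is the same as in [DZ1], namely the inverse scattering formalism (see [BC]). The reflection coefficient $r$ of $y_0$ is a Schwartz function with
$$r(z)=-\overline{r(-z)},\qquad \|r\|_\infty<1. \tag{1}$$
Put $\theta=4tz^3+xz$ and $\rho=re^{2i\theta}$. The inverse problem asks for a matrix $m$, analytic off $\mathbb R$, with
$$m_+=m_-\begin{pmatrix}1-|\rho|^2&-\bar\rho\\ \rho&1\end{pmatrix},\qquad m(\infty)=I. \tag{2}$$
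We need only the second row $(\alpha,\beta)$ of $m$. With the notation $[F]=F_+-F_-$, its jumps are
$$[\alpha]=\rho\beta_+,\qquad [\beta]=-\bar\rho\alpha_-. \tag{3}$$
Let $Cf(z)=\frac1{2\pi i}\int_{\mathbb R}\frac{f(s)}{s-z}\,ds$, so that $C_+$ and $-C_-$ are the orthogonal projections of $L^2$ onto the Hardy spaces $H^2_+$ and $H^2_-$. The singular integral equation and the reconstruction formula then read
$$\alpha=C(\rho\beta_+),\qquad \beta=1-C(\bar\rho\alpha_-),\qquad \alpha_-,\ \beta_+-1\in L^2, \tag{4}$$
$$y(x,t)=Y(\rho):=\frac i\pi\int_{\mathbb R}\rho\beta_+\,dz=2\lim_{z\to\pm i\infty}z\alpha(z). \tag{5}$$

Explicit leading terms for equations of this kind go back to Zakharov and Manakov [ZM], and the description by regions to Ablowitz and Segur [AS]. Its [I] found the model problem solved by parabolic cylinder functions. Deift and Zhou proved the theorem below by deforming (2) onto two crosses and estimating the resolvents of the resulting problems.

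Two alternatives to their argument have since been developed. The $\bar\partial$ method of Dieng, McLaughlin and Miller [DMM] was applied to MKdV by Chen and Liu [CL], for rougher data and without the rapidly decreasing errors below. It extends $r$ off the axis, opens lenses, and then solves a localized Riemann–Hilbert problem and a small-norm $\bar\partial$ problem. The real-variable method of Varzugin [V] and Do [D] is the closest to ours. It uses the smallness of $C_-(ue^{i\psi})$ when $\psi'>0$ (see also [DG]) to pass through a chain of Riemann–Hilbert problems, which in [D] ends with a steepest descent argument.

The present proof has no intermediate problems to solve. Equation (4) is a contraction, which gives a crude bound on $(\alpha,\beta)$ and shows that $Y$ is Lipschitz. The Lipschitz bound reduces regions III–VI to estimates of ordinary Fourier integrals, and the Painlevé function appears as a scaling limit of $y$ itself. In regions I and II we form the Wronskian of the true solution with the *sum* of two explicit model solutions. This expresses the error exactly as one scalar integral over $\mathbb R$, and the crude bound is enough to estimate it.

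Several ingredients are borrowed. The factor $\delta$ is the one used in [DZ2], the model is that of [I], and Lemma 1 is a smooth case of the estimates in [V, D, DG]. The $L^2$ contraction bound is in [DZ3], and Hankel operators are a familiar form of the Marchenko equation (see [R]). Piorkowski [P] uses a priori $L^p$ bounds to shorten Riemann–Hilbert arguments for orthogonal polynomials. Obtaining the self-similar profile as a limit is standard in the small-data theory [HN, H].

To state the result, let $z_0=\sqrt{|x|/12t}$, $\tau=tz_0^3$ and $\nu=-(2\pi)^{-1}\log(1-|r(z_0)|^2)$. For $x<0$ put
$$\phi(z_0)=\arg\Gamma(i\nu)-\frac\pi4-\arg r(z_0)+\frac1\pi\int_{-z_0}^{z_0}\log|s-z_0|\,d\log(1-|r(s)|^2),$$
$$y_a=\Big(\frac{\nu}{3tz_0}\Big)^{1/2}\cos\big(16\tau-\nu\log(192\tau)+\phi(z_0)\big),$$
with $y_a=0$ when $r(z_0)=0$.

**Theorem** (Deift–Zhou). *There is a solution $p$ of the Painlevé II equation $p''(s)=sp+2p^3$ with the following property. Put $y_P=(3t)^{-1/3}p(x/(3t)^{1/3})$. For any $M>1$ and any $j$, uniformly for $t\ge1$:*

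| Region | Range of validity | $y(x,t)$ |
|---|---|---|
| I | $x<0$ | $y_a+O\big((-x)^{-3/4}\,\mathcal C(-x/t)\big)$, with $\mathcal C$ rapidly decreasing |
| II | $x<0$ | $y_a+(tz_0)^{-1/2}O(\tau^{-1/4})$ |
| III | $x<0,\ \tau\ge M^{-1}$ | $y_P+O(\tau^{2/3}/t^{2/3})$ |
| IV | $\tau\le M$ | $y_P+O(t^{-2/3})$ |
| V | $x\ge0$ | $y_P+O\big(t^{-j}+t^{-2/3}e^{-12\eta\tau^{2/3}}\big)$, with $\eta=2$ |
| VI | $x>0,\ z_0\ge M^{-1}$ | $O\big((x+t)^{-j}\big)$ |

*Remark 1.* The estimates for regions I, II and V hold on whole half-lines, so the boundaries of these regions play no role. The additional error $(-x)^{-j}$ that [DZ1] allows in region I is not needed.

*Remark 2.* Besides (1)–(5), the proof uses only textbook facts on Hardy spaces and the Hilbert transform, and two classical formulae for the parabolic cylinder function, stated below. It relies on $\|r\|_\infty<1$ and on the smoothness of $r$, and does not aim at the generality of [CL] or [D].

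Write $\langle k\rangle=1+|k|$ and $X=x/t^{1/3}$, so that $|X|=12\tau^{2/3}$. Constants implied by $\lesssim$ depend only on $r$ and on indices such as $n$ and $N$. We shall prove that for $t\ge1$ and every $N$,
$$|y-y_a|\lesssim z_0\tau^{-3/4}\langle z_0\rangle^{-N}\qquad(x<0), \tag{6}$$
$$|y-y_P|\lesssim t^{-2/3}\max(1,\tau^{2/3})\qquad(x\in\mathbb R), \tag{7}$$
$$|y-y_P|\lesssim t^{-N}+t^{-2/3}e^{-2X}\qquad(x\ge0), \tag{8}$$
$$|y|\lesssim\langle X\rangle^{-N}\qquad(x\ge0). \tag{9}$$

These imply the Theorem. We have
$$z_0\tau^{-3/4}=(tz_0)^{-1/2}\tau^{-1/4}=(|x|/12)^{-3/4}z_0^{1/4}.$$
So (6) gives II, and it gives I with $\mathcal C(s)=\sup\{|x|^{3/4}|y-y_a|:x=-st,\ t\ge1\}$. Estimate (7) gives III and IV, and (8) gives V. Finally (9) gives VI, where $X\gtrsim_M(x+t)^{2/3}$.

We begin with three lemmas. Fix an even smooth function $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The operators $C_\pm$ have norm $1$ on $L^2$ and are bounded on $L^4$. By Riesz–Thorin interpolation we can therefore fix $q>2$ with
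$$\|r\|_\infty\|C_\pm\|_{L^q\to L^q}<1.$$

For a Schwartz function $f$, let $K_f:H^2_+\to H^2_-$ be the Hankel operator $K_fg=C_-(fg)$, and set
$$\|f\|_*=\Big|\int f\Big|+\|C_-f\|_2+\|C_-f\|_q+\|K_f\|,\qquad \hat f(\xi)=\int f(k)e^{ik\xi}\,dk.$$
Then
$$\|f\|_*\lesssim\|f\|_1+\|f\|_\infty,\qquad \|f\|_*\lesssim\sup_{\xi\ge0}\,\langle\xi\rangle^2|\hat f(\xi)|. \tag{10}$$
The first bound is clear. For the second, the formula $C_-f=-\frac1{2\pi}\int_0^\infty\hat f(\xi)e^{-ik\xi}d\xi$ controls $C_-f$ in $L^2\cap L^\infty$, and $K_fg=-C_-(g\,C_-f)$ gives $\|K_f\|\le\|C_-f\|_\infty$.

**Lemma 1.** *Let $0<h\le1\le\Lambda$, let $\psi$ be a real polynomial of degree at most $3$, and let $u$ be a Schwartz function. Suppose that on the support of $u$, for a fixed integer $d\ge0$ and all $n\ge0$,*
$$h\psi'\ge\Lambda\langle k\rangle,\qquad h|\psi''|+h^2|\psi'''|\lesssim\psi',\qquad |u^{(n)}|\lesssim h^{-n}\langle k\rangle^d.$$
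*Then $\|ue^{i\psi}\|_*\lesssim h^{-2}\Lambda^{-N}$ for every $N$.*

*Proof.* For $\xi\ge0$ we have $|\partial_k^n(\psi'+\xi)^{-1}|\lesssim h^{-n}(\psi'+\xi)^{-1}$ on the support of $u$. Integrating by parts $n=N+d+4$ times gives
$$\Big|\int ue^{i(\psi+k\xi)}dk\Big|\lesssim\int\frac{\langle k\rangle^d\,dk}{(\Lambda\langle k\rangle+h\xi)^n}\lesssim\Lambda^{-N}(h\langle\xi\rangle)^{-2}.$$
Now use (10). ∎

**Lemma 2.** *Let $\rho,\tilde\rho$ be any Schwartz functions bounded by $\|r\|_\infty$, with $\|\rho\|_*,\|\tilde\rho\|_*\lesssim1$. Then (4) has a unique solution, and*
$$\|\alpha_-\|_{L^2\cap L^q}+\|\beta_+-1\|_{L^2\cap L^q}\lesssim1,\qquad |Y(\rho)-Y(\tilde\rho)|\lesssim\|\rho-\tilde\rho\|_*.$$

*Proof.* Let $K=K_\rho$, so that $K^*f=-C_+(\bar\rho f)$. Equation (4) says that
$$\beta_+-1=K^*\alpha_-,\qquad \alpha_-=C_-\rho+KK^*\alpha_-.$$
In both $L^2$ and $L^q$, the norms of $K$ and $K^*$ are bounded by a fixed number less than $1$. The Neumann series gives the solution and the first estimate. Since $\int fg=0$ for $f,g\in H^2_+$,
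$$-\pi i\,Y(\rho)=\int\rho-\int (C_-\rho)\,K^*(1-KK^*)^{-1}C_-\rho. \tag{11}$$
By the resolvent identity, the right side is Lipschitz in $\int\rho$, in $C_-\rho\in L^2$ and in $K$, on the set considered. ∎

The functions $y_\lambda(x,t)=\lambda y(\lambda x,\lambda^3t)$, $\lambda\ge1$, also solve MKdV. Because $C_\pm$ commute with dilations, for any $\ell>0$ we have
$$y_\lambda(x,t)=\ell\,Y(\rho_\lambda),\qquad \rho_\lambda(k)=r(\ell k/\lambda)e^{i\psi(k)},\qquad \psi(k)=8t\ell^3k^3+2x\ell k. \tag{12}$$

**Lemma 3.** *Let $x\in\mathbb R$, $t>0$ and $\ell=\max(z_0,t^{-1/3})$. For $\lambda\ge\mu\ge1$ we have $\|\rho_\lambda\|_*\lesssim1$ and $\|\rho_\lambda-\rho_\mu\|_*\lesssim\ell/\mu$. Consequently*
$$|y_\lambda|\lesssim\ell,\qquad |y_\lambda-y_\mu|\lesssim\ell^2/\mu. \tag{13}$$

*Proof.* Let $u$ be either $r(\ell k/\lambda)$ or $\frac\mu\ell\big(r(\ell k/\lambda)-r(\ell k/\mu)\big)$. We must show that $\|ue^{i\psi}\|_*\lesssim1$. In both cases $|u|\lesssim\langle k\rangle$, so the first bound in (10) handles $\chi(k/2)u$.

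For $|k|\ge2$ and $n\ge1$ we have $|u^{(n)}|\lesssim1$, because $z^nr^{(n)}(z)$ and $z^{n-1}r^{(n)}(z)$ are bounded. On the same set,
$$\psi'\ge24t\ell^3(k^2-1)\ge\langle k\rangle,\qquad |\psi''|,|\psi'''|\le2\psi'.$$
So Lemma 1 with $h=\Lambda=1$ handles $(1-\chi(k/2))u$. Finally, (13) follows from Lemma 2 and $Y(0)=0$. ∎

**Proof of (7)–(9) (regions III–VI).** By (13), as $\lambda\to\infty$ the functions $y_\lambda$ converge locally uniformly in $t>0$ to a continuous function $y_P$, and $|y-y_P|\lesssim\max(z_0^2,t^{-2/3})$. This is (7). The limit is invariant under the scaling, so it has the form $(3t)^{-1/3}p(x/(3t)^{1/3})$. We identify $p$ below.

For $0\le X\le1$, estimates (8) and (9) follow from (7) and (13). So let $X\ge1$ and $t\ge1$, and now take $\ell=t^{-1/3}\le1$ in (12). Then $\psi=8k^3+2Xk$ satisfies the hypotheses of Lemma 1 on all of $\mathbb R$, with $h=1$ and $\Lambda=\sqrt X$. Hence $\|\rho_\lambda\|_*\lesssim X^{-N}$, and Lemma 2 gives $|y_\lambda|\lesssim X^{-N}$ uniformly in $\lambda$. This proves (9), and it shows that $p$ decreases rapidly at $+\infty$.

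For (8), write $r=r_0+r_1$, where $r_0$ is $e^{-z^2}$ times the Taylor polynomial of degree $N$ of $e^{z^2}r$ at $0$. Then
$$|\partial_k^n\,r_1(\ell k/\lambda)|\lesssim\ell^N\langle k\rangle^N\qquad(n\ge0).$$
By Lemma 1, $r_1$ contributes $O(\ell^N)$ to $\|\rho_1-\rho_\lambda\|_*$.

The remaining amplitude $u=r_0(\ell k)-r_0(\ell k/\lambda)$ is entire. In the strip $0\le\operatorname{Im}k\le1$ it decays at infinity and satisfies $|u|\lesssim\ell|k|$. Moving its Fourier integral to the line $k=s+i$, we obtain for $\xi\ge0$
$$\Big|\int ue^{i(\psi+k\xi)}dk\Big|\lesssim\ell\int\langle s\rangle e^{-24s^2+8-2X-\xi}\,ds\lesssim\ell e^{-2X-\xi}.$$
By (10) and Lemma 2, $|y-y_\lambda|\lesssim\ell^{N+1}+\ell^2e^{-2X}$. Letting $\lambda\to\infty$ proves (8), since $N$ is arbitrary.

As a locally uniform limit of solutions, $y_P$ solves MKdV in the sense of distributions. For $p$ this means $(p''-sp-2p^3)'=0$. Thus $p$ is smooth and $p''=sp+2p^3+c_0$ for a constant $c_0$. The decay of $p$ gives $p''\to c_0$ at $+\infty$, and then forces $c_0=0$. ∎

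*Remark 3.* The proof also says which Painlevé function occurs. Take $t=\ell=1$ and $x\ge1$. Then $\hat\rho_\lambda$ is an Airy function convolved with an approximate identity, and
$$\hat\rho_\lambda(\xi)\to3^{-1/3}\pi\, r(0)\operatorname{Ai}\big(3^{-1/3}(x+\xi/2)\big).$$
For $\xi\ge0$ the convergence is dominated by a multiple of $\langle\xi\rangle^{-2}$, by the proof of Lemma 1. So (11) gives $p(s)=ir(0)\operatorname{Ai}(s)+O\big(\int_s^\infty\operatorname{Ai}^2\big)$ as $s\to+\infty$. This is the Ablowitz–Segur solution with parameter $ir(0)\in(-1,1)$.

**Proof of (6) (regions I and II).** If $\tau\le1$, then $z_0\le1$, $|y_a|\lesssim z_0\tau^{-1/2}$, and $|y|\lesssim z_0\tau^{-1/3}$ by (13). So (6) holds in this case. Assume from now on that $\tau\ge1$. Then $\ell=z_0$ in Lemma 3, and we let $(\alpha,\beta)$ solve (4) in the variable $k=z/z_0$, with
$$\rho(k)=r(z_0k)e^{i\psi(k)},\qquad\psi=8\tau(k^3-3k).$$
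Lemma 2 applies, and $k\alpha(k)\to y/(2z_0)$ as $k\to\pm i\infty$.

*Step 1. Conjugation.* Let $\Delta=1-|\rho|^2$ on $[-1,1]$ and $\Delta=1$ elsewhere, and put $\delta=\exp C(\log\Delta)$. Then $\delta_+=\Delta\delta_-$ and $\delta(\infty)=1$. Also $|\delta|^{\pm1}\lesssim1$, since $2\log|\delta|$ is, up to sign, the Poisson integral of $\log\Delta$. Integration by parts in the principal value integral gives
$$\frac1{\delta_+\delta_-}=\Big|\frac{k-1}{k+1}\Big|^{-2i\nu}e^{-iJ(k)},\qquad J(k)=\frac1\pi\int_{-1}^1\log|s-k|\,(\log\Delta)'(s)\,ds. \tag{14}$$
Because $\Delta$ is even, $J(1)$ equals the last term of $\phi(z_0)$.

Put
$$A=\alpha/\delta,\qquad B=\beta\delta,\qquad w=\rho/(\delta_+\delta_-),\qquad\sigma(k)=\operatorname{sgn}\psi'(k).$$
On $(-1,1)$, the relations (3) can be rewritten as $\alpha_+-\Delta\alpha_-=\rho\beta_-$ and $\Delta\beta_+-\beta_-=-\bar\rho\alpha_+$. Hence, almost everywhere on $\mathbb R$,
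$$[A]=wB_\sigma,\qquad[B]=-\bar wA_{-\sigma}, \tag{15}$$
where the subscript selects the boundary value. By (1) and (14), $w(k)=-\overline{w(-k)}$.

Let $\mathcal H_\pm=(k\pm i)H^2_\pm$, with norm $\|F/(k\pm i)\|_2$. These spaces contain $H^2_\pm$ and the constants, and they are preserved by bounded analytic multipliers. By Lemma 2, (3) and Hölder's inequality,
$$\|A_\pm\|_{\mathcal H_\pm}+\|B_\pm\|_{\mathcal H_\pm}\lesssim1,\qquad\int_E(|A_\pm|+|B_\pm|)\lesssim|E|^{1-1/q}\quad\text{if }|E|\le1. \tag{16}$$
We need no other estimate on the true solution.

*Step 2. The model.* The parabolic cylinder function $D_\kappa(u)$ is entire in $(\kappa,u)$. We use two facts about it ([WW, §§16.5, 16.511]; for error bounds see [NIST, 12.7.14 and §13.7(ii)]):
$$e^{u^2/4}D_\kappa(u)=u^\kappa(1+O(u^{-2}))\qquad(|u|\ge1,\ |\arg u|\le\pi/2),$$
uniformly for bounded $\kappa$, and
$$D_\kappa(u)=e^{i\pi\kappa}D_\kappa(-u)+\frac{\sqrt{2\pi}}{\Gamma(-\kappa)}e^{i\pi(\kappa+1)/2}D_{-\kappa-1}(-iu).$$
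Define the entire functions $F^\omega_\kappa(\zeta)=e^{i\omega\kappa}e^{u^2/4}D_\kappa(u)$, where $u=e^{-i\omega}\zeta$. The two facts become
$$F_\kappa^\omega=\zeta^\kappa(1+O(\zeta^{-2}))\qquad(|\zeta|\ge1,\ |\arg\zeta-\omega|\le\pi/2), \tag{17}$$
$$F_\kappa^{\omega-\pi/2}-F_\kappa^{\omega+\pi/2}=\frac{i\sqrt{2\pi}}{\Gamma(-\kappa)}\,e^{i\omega(2\kappa+1)}\exp\big(-\tfrac12e^{-2i\omega}\zeta^2\big)\,F^\omega_{-\kappa-1}. \tag{18}$$

Now let $\zeta=\sqrt{48\tau}\,(k-1)$ and
$$\gamma=r(z_0)\,e^{i(-16\tau+\nu\log(192\tau)-J(1))},\qquad c=\frac{\gamma\,\Gamma(1-i\nu)}{\sqrt{2\pi}}\,e^{\pi\nu/2+3\pi i/4}.$$
We have $|\gamma|^2=2e^{-\pi\nu}\sinh\pi\nu$. Together with $\Gamma(1-i\nu)=-i\nu\overline{\Gamma(i\nu)}$ and $\Gamma(i\nu)\Gamma(1-i\nu)=\pi/(i\sinh\pi\nu)$, this gives
$$c=\sqrt\nu\,e^{-i(16\tau-\nu\log(192\tau)+\phi(z_0))},\qquad\bar\gamma c=\frac{\sqrt{2\pi}}{\Gamma(i\nu)}\,e^{-\pi\nu/2+\pi i/4}. \tag{19}$$
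(If $\nu=0$, all these quantities vanish.) Define
$$(\alpha^0,\beta^0)=\begin{cases}\big(cF_{i\nu-1}^{3\pi/4},\ F_{-i\nu}^{\pi/4}\big),&\operatorname{Im}\zeta>0,\\[3pt] \big(cF_{i\nu-1}^{-\pi/4},\ F_{-i\nu}^{-3\pi/4}\big),&\operatorname{Im}\zeta<0.\end{cases}$$
By (19), and by (18) with $(\kappa,\omega)=(i\nu-1,\pi/4)$ and $(-i\nu,-\pi/4)$, this pair satisfies (3) with $\gamma e^{i\zeta^2/2}$ in place of $\rho$.

Each of the four functions is bounded in its half-plane. Indeed, (17) covers all but one sector of angle $\pi/4$ adjacent to $\mathbb R$. In that sector apply (18), with $\omega$ the direction of the nonreal edge. The exponential then has modulus at most $1$, and (17) covers the other two functions in the formula.

Using principal powers, put
$$a^R=\zeta^{-i\nu}\alpha^0,\qquad b^R=\zeta^{i\nu}\beta^0,\qquad w^R=\gamma|\zeta|^{-2i\nu}e^{i\zeta^2/2},\qquad\sigma^R=\operatorname{sgn}(k-1).$$
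On $\zeta<0$ the boundary values of $\zeta^{i\nu}$ have ratio $e^{-2\pi\nu}=1-|\gamma|^2$. So the computation that gave (15) also gives
$$[a^R]=w^Rg^R,\qquad[b^R]=-\overline{w^R}f^R,\qquad\text{where } f^R=a^R_{-\sigma^R},\quad g^R=b^R_{\sigma^R}. \tag{20}$$
In $f^R$ and $g^R$, the direction $\omega$ is always at angle $\pi/4$ from the half-line concerned. Hence these functions continue analytically to a sector of half-angle $\pi/4$ about each half-line, and (17) holds there. With Cauchy's estimates this yields, for real $k\ne1$,
$$|f^R|+|g^R-1|\lesssim\langle\zeta\rangle^{-1},\qquad|\partial_k^nf^R|+|\partial_k^ng^R|\lesssim|k-1|^{-n}. \tag{21}$$

The model at $k=-1$ is the mirror image:
$$a^L(k)=-\overline{a^R(-\bar k)},\quad b^L(k)=\overline{b^R(-\bar k)},\quad w^L(k)=-\overline{w^R(-k)},\quad\sigma^L(k)=\sigma^R(-k).$$
It satisfies (20) with $L$ in place of $R$, and the mirror image of (21). Finally, let
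$$a=a^R+a^L,\quad b=b^R+b^L-1,\quad f=f^R+f^L,\quad g=g^R+g^L-1.$$
By (17) and (19), as $k\to\pm i\infty$,
$$b\to1,\qquad ka\to\frac{2\operatorname{Re}c}{\sqrt{48\tau}}=\frac{y_a}{2z_0}.$$

*Step 3. The Wronskian.* Let $W=Ab-aB$. Then $W_\pm\in\mathcal H_\pm$, and $kW\to(y-y_a)/(2z_0)$ as $k\to\pm i\infty$. For $S\ge1$ put $P_S(k)=S^2/(k^2+S^2)$. Cauchy's formula for $W/(k\pm iS)\in H^2_\pm$ gives $\int W_\pm P_S\,dk=\pi S\,W(\pm iS)$. Therefore
$$y-y_a=\frac{iz_0}\pi\lim_{S\to\infty}\int_{\mathbb R}[W]\,P_S\,dk. \tag{22}$$

The product rule $[FG]=[F]G_\pm+F_\mp[G]$ holds with either sign. Using it with the sign $\sigma^R$, together with (20), we find
$$[Ab^R-a^RB]=[A]g^R-[B]f^R-T^R,\qquad T^R:=w^Rg^RB_{\sigma^R}+\overline{w^R}f^RA_{-\sigma^R}.$$
Add the same identity for $L$, subtract $[A]$, and use (15). The result is
$$[W]=T-T^R-T^L,\qquad T:=wgB_\sigma+\bar wfA_{-\sigma}.$$

Set
$$\varepsilon=\frac1{16}-\frac1{8q}>0,\qquad h=\tfrac14\tau^{-1/2+\varepsilon},\qquad\chi^R=\chi\Big(\frac{k-1}h\Big),\qquad\chi^L=\chi\Big(\frac{k+1}h\Big).$$
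Note that $h\le\frac14$, and that $z_0\le\tau^{1/3}\le h^{-1}$ because $t\ge1$. We split $[W]$ into a far part and a near part:
$$\begin{aligned}[W]={}&\big\{(1-\chi^R-\chi^L)T-(1-\chi^R)T^R-(1-\chi^L)T^L\big\}\\&+\big\{\chi^R(T-T^R)+\chi^L(T-T^L)\big\}.\end{aligned}$$
By (22), it remains to show that the integral of each part against $P_S$ is $O(\tau^{-3/4}\langle z_0\rangle^{-N})$, uniformly in $S\ge1$.

*Step 4. The far part.* Let $F\in\mathcal H_+$, and let an amplitude $u$ and a phase $\Psi$ satisfy the hypotheses of Lemma 1. Applying that lemma to $(k+i)u$, we get
$$\Big|\int Fue^{i\Psi}\Big|=\Big|\int\frac F{k+i}\,C_-\big((k+i)ue^{i\Psi}\big)\Big|\lesssim h^{-2}\Lambda^{-N}\|F\|_{\mathcal H_+}. \tag{23}$$
Here $u$ need not be Schwartz provided $Fu$ is integrable: replace $u$ by $\chi(k/n)u$ and let $n\to\infty$. By complex conjugation, the same bound holds for $F\in\mathcal H_-$ when $-\Psi$ satisfies the hypotheses.

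On each interval where $\sigma=\pm1$ is constant, we move $\delta$ into the analytic factor:
$$T=r(z_0k)\Delta^\sigma g\;e^{i\psi}\,(\delta^{-2}B)_\sigma+\overline{r(z_0k)}\,\Delta^\sigma f\;e^{-i\psi}\,(\delta^2A)_{-\sigma}.$$
Split each of the three cutoffs in the far part according to the components of its support. Then $P_S$ times the far part is a sum of a fixed number of integrable terms $Fue^{i\Psi}$. Up to the reflection $k\to-k$, the phase $\Psi$ is $\pm\psi$ or $\pm\zeta^2/2$. We check the hypotheses of (23).

- *Analytic factors.* In each term, $F\in\mathcal H_+$ if $\Psi'>0$ and $F\in\mathcal H_-$ if $\Psi'<0$. Its norm is $O(1)$ by (16).
- *Amplitudes.* Each $u$ is a product of a cutoff, $P_S$, and factors such as $r(z_0k)$, $\Delta^{\pm1}$, $\gamma|\zeta|^{-2i\nu}$, $f$, $g$, $f^R$, $g^R$. By (21) and $z_0\le h^{-1}$, we have $|u^{(n)}|\lesssim h^{-n}$.
- *Phases.* Either $|\Psi'|=24\tau|k^2-1|$ with $\big||k|-1\big|\ge h$, or $|\Psi'|=48\tau|k\mp1|$ with $|k\mp1|\ge h$. In both cases
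$$h|\Psi'|\ge16\tau h^2\langle k\rangle=\tau^{2\varepsilon}\langle k\rangle,\qquad h|\Psi''|+h^2|\Psi'''|\le4|\Psi'|.$$

So (23) applies with $\Lambda=\tau^{2\varepsilon}$, and the far part contributes $O(\tau^{-N})$ for every $N$. This is enough, since $\langle z_0\rangle\le2\tau^{1/3}$.

*Step 5. The near part.* Let $|k-1|\le2h\le\frac12$. There $\sigma=\sigma^R$, so
$$T-T^R=(wg-w^Rg^R)B_\sigma+(\bar wf-\overline{w^R}f^R)A_{-\sigma}.$$
Since $\psi=-16\tau+\zeta^2/2+8\tau(k-1)^3$, formula (14) and the choice of $\gamma$ give
$$|w-w^R|=\big|r(z_0k)e^{i\Theta}-r(z_0)\big|,\qquad\Theta=8\tau(k-1)^3+2\nu\log\frac{k+1}2+J(1)-J(k).$$
As $|(\log\Delta)'|\lesssim z_0$ on $(-1,1)$,
$$|J(k)-J(1)|\lesssim z_0\int_{-1}^1\bigg|\log\Big|\frac{s-k}{s-1}\Big|\bigg|\,ds\lesssim z_0h\log\frac1h.$$
Also $|f-f^R|+|g-g^R|=|f^L|+|g^L-1|\lesssim\tau^{-1/2}$, by the mirror image of (21).

Both $h\log(1/h)$ and $\tau^{-1/2}$ are $O(\tau h^3)$. Moreover $r$ and $r'$ are $O(\langle z_0\rangle^{-N})$ on $[z_0/2,3z_0/2]$ for every $N$. Hence
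$$|T-T^R|\lesssim\langle z_0\rangle^{-N}\,\tau h^3\,\big(|A_{-\sigma}|+|B_\sigma|\big).$$
By (16) and the choice of $\varepsilon$,
$$\int\chi^R|T-T^R|\,dk\lesssim\langle z_0\rangle^{-N}\tau h^{4-1/q}\le\langle z_0\rangle^{-N}\tau^{-1+\frac1{2q}+4\varepsilon}=\langle z_0\rangle^{-N}\tau^{-3/4}.$$
Since $w(k)=-\overline{w(-k)}$, the same estimate holds for $\chi^L(T-T^L)$. As $0<P_S\le1$, this proves (6) and completes the proof of the Theorem. ∎
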